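\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Lexicographic shellability of the Bruhat order on twisted identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every interval in the Bruhat order on the twisted identities of an arbitrary Coxeter group is dual $CL$-shellable, provided that the twist flips no odd edge of the Coxeter graph. The fixed-point-free involutions arise in type $A_{2n-1}$. We show by an example that the theorem does not extend to all quasiparabolic sets, contrary to a claim of Rains and Vazirani. We also prove that the intervals of twisted involutions in every finite Weyl group are shellable spheres.
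\end{abstract}

\noindent{\em MSC-2020: 05E45, 06A11, 20F55}

\section{Introduction and preliminaries}

The orbits of a Borel subgroup on $\mathrm{SL}_{2n}/\mathrm{Sp}_{2n}$ are indexed by the fixed-point-free involutions of $S_{2n}$. Containment of orbit closures is opposite to the Bruhat order $F_{2n}$ on these involutions \cite[Example 10.4]{RS}. Can, Cherniavsky and Twelbeck \cite{CCT} proved that $F_{2n}$ is $EL$-shellable, and Hansson \cite{Han} shortened their proof. Both arguments use Incitti's list of covering relations between involutions of $S_{2n}$ \cite{I04}. Here we take up the same question in an arbitrary Coxeter group, where no such list is available.

Let $(W,S)$ be a Coxeter system and let $\theta$ be an automorphism of it with $\theta^2=\mathrm{id}$. We work in the coset $\theta W$ of $W\rtimes\mathbb Z/2$, to which $w\mapsto\theta w$ transports the length $\ell$ and the Bruhat order. Inversion is an automorphism of this order. The {\em twisted involutions} and the {\em twisted identities} are the subposets
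\[
\I=\I(\theta)=\{x\in\theta W: x^2=1\},\qquad \iota=\iota(\theta)=\{w^{-1}\theta w: w\in W\}.
\]
One says that $\theta$ has {\em no odd flip} (NOF) if $m(s,\theta(s))$ is even or infinite whenever $s\ne\theta(s)$. For the flip of $A_{2n-1}$, the poset $\iota$ is the dual of $F_{2n}$. For the exchange of the factors of $W\times W$, it is the Bruhat order of $W$, whose shellability is due to Bj\"orner and Wachs \cite{BW82} and, in the $EL$ form, to Dyer \cite{D93}.

Hultman \cite{H08} proved that $\iota$ is graded under NOF. Abdallah, Hansson and Hultman \cite{AHH} proved that its open intervals are PL balls or spheres. To our knowledge this is the strongest general result so far, and it does not give shellability. The uncrossing posets, which are related to affine fixed-point-free involutions, were shelled in \cite{HK,HS}.

Our first result is that {\em under NOF, every interval of $\iota$ is dual $CL$-shellable}, for every Coxeter group. Since $\iota$ is dual to $F_{2n}$, chains are read in the same direction as in \cite{CCT}. The proof is a line shelling in the manner of Bruggesser and Mani \cite{BM}. At the element $x$, the line is drawn in the $(-1)$-eigenspace of $x$, and ties are broken inside reflection subgroups.

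The poset $F_{2n}$ is also a quasiparabolic set, and it is natural to ask for the theorem in that generality. Rains and Vazirani claimed it in \cite[Theorem 6.4]{RV}, but a gap in their proof is reported in \cite{CCT} and \cite{AHH}. Our second result is that {\em the gap cannot be filled}: some quasiparabolic set has a lower interval of length $10$ that is not dual $CL$-shellable.

The intervals of $\I$ are PL spheres \cite{H07}. Incitti \cite{I04,I06} proved $EL$-shellability for the involutions in types $A$, $B$, $D$, and conjectured it for all Coxeter groups. Our third result is that {\em the intervals of $\I$ are shellable for every finite Weyl group and every $\theta$}, the exceptional types included.

Section \ref{S:labels} studies covering relations. The three results are proved in Sections \ref{S:main}, \ref{S:qp} and \ref{S:inv}. Section \ref{S:final} lists what remains open.

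Let $P$ be a finite graded poset with $\hat0$ and $\hat1$. It is {\em shellable} if its order complex is. It is {\em dual $CL$-shellable} if the edges of its maximal chains, read from the top, can be labeled as follows. A label may depend on the part of the chain above the edge. For every interval and every saturated chain from $\hat1$ to its top, exactly one maximal chain of the interval has increasing labels, and this chain is lexicographically first. The property passes to intervals and implies shellability. When the labels depend on the edge alone, one has an $EL$-labeling of the dual poset.

By \cite[Theorem 3.2]{BW83}, $P$ is dual $CL$-shellable if and only if it has a {\em recursive coatom ordering} (RCO). Posets of length at most one have an RCO by convention. Otherwise, order the coatoms, and call an element covered by a coatom $y$ {\em old} for $y$ if it lies below an earlier coatom. The ordering is an RCO if, for each coatom $y$,
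\begin{enumerate}
\item[(R1)] $[\hat0,y]$ has an RCO in which the old elements come first;
\item[(R2)] if $u$ lies below $y$ and below an earlier coatom, then $u\le z$ for some $z$ that is old for $y$.
\end{enumerate}

We allow $S$ to be infinite. This is harmless, since every lower interval comes from a $\theta$-stable parabolic subgroup of finite rank. Standard facts on Coxeter groups are taken from \cite{BB}.

\section{Labeling by roots}\label{S:labels}

\subsection{Dyer's $EL$-labeling}

Let $V$ be the geometric representation, with simple roots $\alpha_s$, root system $\Phi\supset\Phi^+$ and reflections $s_\beta$. The automorphism $\theta$ acts on $V$ by permuting the simple roots. Put $N(x)=\{\beta\in\Phi^+: x\beta<0\}$. We write $[u,x]_W$ for an interval of $\theta W$; other intervals are taken in $\I$ or $\iota$. A covering relation $xs_\beta\lessdot x$ of $\theta W$ has the {\em label} $\beta\in N(x)$. Let $C(u,x)$ be the set of labels of the top edges of $[u,x]_W$. We use the following results of Dyer.

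\begin{enumerate}
\item[(D1)] \cite[Sections 2 and 4]{D93} For $f\in V^*$ there is a reflection order on $\Phi^+$ that lists the roots with $f<0$, $f=0$, $f>0$ in this order. Each $[u,x]_W$ has exactly one maximal chain whose labels increase from the top down. Its first label is the least element of $C(u,x)$.
\item[(D2)] \cite[Lemma 3.1]{D91} The four labels of an interval of length two span a plane. By shellability, any two maximal chains of an interval are connected by changing one element at a time.
\item[(D3)] \cite{D90}, \cite[Theorem 1.4]{D91} For a subspace $U\subseteq V$, the reflections in the roots of $\Phi\cap U$ generate a Coxeter group $W_U$ with positive roots $\Phi^+\cap U$. Each coset $xW_U$ has a unique element $\theta_U$ that keeps these roots positive. Transport the length and order of $W_U$ to $\theta_UW_U$. Then $\ell_U(z)=|N(z)\cap U|$, and for $\beta\in\Phi\cap U$ we have $zs_\beta<_Uz$ if and only if $zs_\beta<z$.
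\end{enumerate}

Fix $f\in V^*$ and let $u\le x$. We call $u$ {\em flat in $x$} if $f$ vanishes on all labels of $[u,x]_W$. We call $u$ {\em negative in $x$} if $f(\beta)<0$ for some $\beta\in C(u,x)$. The next lemma is a form of the known fact that faces of Bruhat interval polytopes come from intervals \cite{TW,CDM}.

\begin{Lemma}\label{L:faces}
\begin{enumerate}
\item[(a)] If $f$ vanishes along one maximal chain of $[z,x]_W$, then $z$ is flat in $x$.
\item[(b)] Let $u\le z$ with $z$ flat in $x$. Then $u$ is negative in $x$ if and only if it is negative in $z$.
\item[(c)] Suppose that $u\le x$ is not negative in $x$. The elements of $[u,x]_W$ that are flat in $x$ form an interval $[u^*,x]_W$. We have $u^*<x$ if and only if $f$ has a zero on $C(u,x)$. If $f$ vanishes on all of $C(u,x)$, then $u^*=u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from (D2).

Let $z$ be flat in $x$, and let $u\le z$ be not negative in $z$. By (D1), along the increasing chain from $z$ to $u$ the functional $f$ is first zero and then positive. Let $z^*$ be the end of the zero part. By (a), $z^*$ is flat in $x$. So the increasing chain from $x$ to $z^*$, followed by the positive part, is the increasing chain from $x$ to $u$. Hence $u$ is not negative in $x$, and $z^*$ does not depend on $z$.

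For the other half of (b), induction reduces us to the case $u\lessdot z\lessdot x$, with $f$ zero on the upper label and negative on the lower one. This chain is not increasing, so by (D1) the other top label $\beta$ has $f(\beta)\le0$. If $f(\beta)=0$, then $f$ vanishes on the plane of (D2), which is false. This proves (b).

In (c), the second paragraph applies to every flat $z\ge u$, by (b). So the common value $u^*$ of the $z^*$ is the least flat element. The criterion for $u^*<x$ is then clear. Also $f>0$ on $C(u,u^*)$, by (D1). If $f$ vanishes on $C(u,x)$, the same is true of $-f$, and so $u^*=u$.
\end{proof}

\begin{Lemma}\label{L:positions}
Let $x=\theta s_1\cdots s_n$ be reduced, and let $v$ be flat in $x$. If $v$ is the product of $\theta$ and a subword that avoids position $j$, then $f$ vanishes on $s_n\cdots s_{j+1}\alpha_{s_j}$.
\end{Lemma}

\begin{proof}
Put $s=s_n$ and $v'=\min(v,vs)$. If $v\le xs$, then $f(\alpha_s)=0$. This settles the case $j=n$. It also shows that $sf=f$ and, by Lemma \ref{L:faces}(a), that $v'$ is flat in $xs$.

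If $v\not\le xs$, every element of $[v,x]_W$ has the descent $s$. Multiplication by $s$ then turns a maximal chain of $[v,x]_W$ into one of $[v',xs]_W$, and its labels $\beta$ into $s\beta$.

In both cases $v'$ is flat in $xs$ for the functional $sf$. For $j<n$, it comes from a subword of $s_1\cdots s_{n-1}$ that avoids $j$. Now use induction on $n$.
\end{proof}

We need two standard facts. First, $z\in\I$ belongs to $\iota$ if and only if no root satisfies $z\beta=-\beta$. Indeed, $\theta$ has no such root; and if $z\ne\theta$ has none, then $\ell(szs)=\ell(z)-2$ for any descent $s$. Second, every element of the fixed subgroup $W^\theta$ is a length-additive product of longest elements $w_O$, where $O\subseteq S$ runs over the $\theta$-orbits with $W_O$ finite \cite{St}.

\begin{Lemma}\label{L:sub}
Let $x\in\I$ and $xU=U$. The element $\theta_U\in xW_U$ is an involution that acts as an automorphism of the Coxeter system of $W_U$.
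\begin{enumerate}
\item[(a)] If all labels of $[z,x]_W$ lie in $U$, then this poset is also the interval from $z$ to $x$ in $\theta_UW_U$.
\item[(b)] If $x\in\iota$, then $\iota(\theta_U)=\iota\cap xW_U$. If in addition $\theta$ is NOF, then so is $\theta_U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both $\theta_U$ and its inverse lie in $xW_U$ and permute $\Phi^+\cap U$, which gives the first assertion. Part (a) follows from (D3): the order $\le_U$ is weaker than $\le$, and it contains each covering relation of $[z,x]_W$.

For $\beta>0$, the equation $z\beta=-\beta$ says that $z$ commutes with $s_\beta$ and $zs_\beta<z$. So the first fact above, applied in $W_U$, gives $\iota\cap xW_U\subseteq\iota(\theta_U)$. In particular $\theta_U$ is conjugate to $x$, and equality follows.

Suppose that $\theta_U$ has an odd flip. The sum of the two flipped roots is a nonzero multiple of a root. Conjugating $\theta_U$ to $\theta$, we obtain roots $\beta\neq\theta\beta$ and $\delta>0$ with $\beta+\theta\beta=c\delta$ and $c\ne0$. Now $s_\delta\in W^\theta$ and $\delta\in N(s_\delta)$. By the second fact, after applying an element of $W^\theta$ we may assume that $\delta$ is a root of some $W_O$. Under NOF, a $\theta$-fixed root of $W_O$ exists only if $|O|=1$, so $\delta$ is simple. Since $\beta$ and $\theta\beta$ have the same sign, both equal $\delta$ or both equal $-\delta$. This is a contradiction.
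\end{proof}

\subsection{Covering relations in $\I$ and $\iota$}

For $z\in\I$ and $s\in S$, put $z\underline s=zs$ if $s$ commutes with $z$, and $z\underline s=szs$ otherwise. A {\em word for $z$} is a shortest sequence $s_1\cdots s_q$ with $z=\theta\underline s_1\cdots\underline s_q$, and we put $\rho(z)=q$. Words for twisted identities are called {\em good}. A word of length $q$ with product $a\in W$ is good exactly when $\ell(a^{-1}\theta a)=2q$. Prefixes of good words are good. We use the following results from Hultman \cite{H08}.

\begin{enumerate}
\item[(H1)] $\I$ is graded by $\rho$. Under NOF, so is $\iota$ (Theorem 4.6).
\item[(H2)] $u\le x$ in $\I$ if and only if a given word for $x$ contains, as a subword, a word for $u$ (Theorem 2.8 and its proof).
\item[(H3)] Under NOF, if $v\le z$ in $\iota$ and $szs\le z$, then $svs\le z$ (Lemmas 2.7 and 4.11).
\end{enumerate}

For $x\in\I$ define
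\[
A_x=\{f\in V^*: xf=-f\},\qquad h_x=h-xh\in A_x,
\]
where $h(\alpha_s)=1$ for all $s$. Note that $h_x$ is positive on $N(x)$.

\begin{Lemma}\label{L:sym}
Let $x\in\I$ and $f\in A_x$.
\begin{enumerate}
\item[(a)] If $z$ is flat in $x$, then $zf=-f$. If $u\le x$ lies in $\I$ and is not negative in $x$, then $u^*\in\I$.
\item[(b)] If $x$ covers $y$ in $\I$, then $f/h_x$ takes a single value $\tau_f(y)$ on $C(y,x)$. The element $y$ is flat in $x$ for $f-\tau_f(y)h_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A flat $z$ is $x$ times a product of reflections that fix $f$, so $zf=-f$. Inversion takes an edge $zs_\beta\lessdot z$ to an edge with label $-z\beta$, and $f(-z\beta)=f(\beta)$ for flat $z$. So inversion preserves flatness in $x$. It therefore fixes the least flat element $u^*$ of $[u,x]_W$.

(b) Let $t$ be the minimum of $f/h_x$ on $C(y,x)$. Applying (a) to $f-th_x$ gives $y\le y^*<x$ with $y^*\in\I$. Hence $y^*=y$.
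\end{proof}

A coatom $y$ is thus negative or flat according as $\tau_f(y)<0$ or $\tau_f(y)=0$. Otherwise we call it {\em positive}. To obtain the analogue of (a) in $\iota$, we use words.

Let $\mathbf a=s_1\cdots s_q$ be a good word for $x$, and put $\beta_i=s_q\cdots s_{i+1}\alpha_{s_i}\in N(x)$. Given $u<x$ in $\iota$, call position $i$ {\em removable} if $\mathbf a$ still contains a word for $u$ after that position is erased.

\begin{Lemma}\label{L:word}
Assume NOF, and let $f\in A_x$. Among the removable positions at which $f(\beta_i)/h_x(\beta_i)$ is smallest, let $j$ be the last. Erasing $j$ leaves a good word for a coatom $y\ge u$, and $\tau_f(y)=f(\beta_j)/h_x(\beta_j)$.
\end{Lemma}

\begin{proof}
Apply Lemmas \ref{L:sym}(b) and \ref{L:positions} to the reduced expression $s_q\cdots s_1\theta s_1\cdots s_q$ of $x$. They show, for any good word and any position $i$:
\begin{equation}\label{E:tau}
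\text{if erasing $i$ leaves a good word for $y$, then }\tau_f(y)=f(\beta_i)/h_x(\beta_i).
\end{equation}
It remains to see that erasing $j$ leaves a good word.

After subtracting a multiple of $h_x$ from $f$, we have $f(\beta_j)=0$. Moreover $f(\beta_i)\ge0$ for all removable $i$, with strict inequality when $i>j$. Put $f_i=s_{i+1}\cdots s_qf$, so that $f(\beta_i)=f_i(\alpha_{s_i})$. Then $f_{j-1}=f_j$, so erasing $j$ changes none of the $f_i$.

Suppose that the shorter word is not good. Write it as $\mathbf b\,s_k\,\mathbf c$, where $\mathbf b$ is a good word for some $z$ and $\mathbf b s_k$ is not good. Then $k>j$, $f_{k-1}\in A_z$ and $s_kzs_k\le z$. Take a word for $u$ inside $\mathbf b\,s_k\,\mathbf c$. Its part inside $\mathbf bs_k$ is a word for an element $\le z$, by (H2) and (H3). That part can be replaced by a subword of any word for $z$. Therefore
\begin{equation}\label{E:replace}
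\mathbf b'\mathbf c\text{ contains a word for $u$ whenever $\mathbf b'$ is a word for $z$.}
\end{equation}
Taking $\mathbf b'=\mathbf b$ shows that $k$ is removable. Hence $f_{k-1}(\alpha_{s_k})=-f(\beta_k)<0$.

If $s_kzs_k=z$, then $z\alpha_{s_k}=\alpha_{s_k}$, and $f_{k-1}\in A_z$ forces $f_{k-1}(\alpha_{s_k})=0$. So $z'=s_kzs_k$ is covered by $z$. It is negative in $z$ for $f_{k-1}$, because $\alpha_{s_k}\in C(z',z)$. By (H2), a word for $z'$ arises by erasing some position $i$ of $\mathbf b$. Then (\ref{E:tau}), applied to $\mathbf b$, gives $f(\beta_i)<0$. But this word followed by $s_k$ is a word for $z$, so $i$ is removable by (\ref{E:replace}). This is a contradiction.
\end{proof}

\begin{Proposition}\label{P:key}
Let $X=\I$, or let $X=\iota$ and assume NOF. Let $u\le x$ in $X$ and $f\in A_x$. If $u$ is not negative in $x$, then $u^*\in X$. If $u$ is negative in $x$, then $[u,x]$ has a negative coatom in $X$.
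\end{Proposition}

\begin{proof}
For $X=\I$ the first assertion is Lemma \ref{L:sym}(a). For $X=\iota$ we use induction on $\ell(x)$, and we may assume $u^*<x$. Let $\mathbf a$ be a word for $x$. Since $u^*\in\I$, by (H2) the word $\mathbf a$ contains a word for $u^*$, which in turn contains a word for $u$. A position $i$ omitted from the word for $u^*$ is therefore removable, and $f(\beta_i)=0$ by Lemma \ref{L:positions}.

Lemma \ref{L:word} now gives a coatom $y\ge u$ in $\iota$ with $\tau_f(y)\le0$. As $u$ is not negative, $y$ is flat, and so $f\in A_y$. By Lemma \ref{L:faces}, replacing $x$ by $y$ keeps $u$ non-negative and does not change $u^*$. The induction applies.

For the second assertion, let $t<0$ be the minimum of $f/h_x$ on $C(u,x)$. For the functional $f-th_x$ we have $u^*<x$ and $u^*\in X$. Any coatom $y$ of $[u^*,x]$ in $X$ has $\tau_f(y)=t$.
\end{proof}

\section{Main Theorem}\label{S:main}

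\begin{Theorem}\label{T:main}
Let $(W,S)$ be any Coxeter system, and let $\theta$ have no odd flip. Then every interval of $\iota(\theta)$ is dual $CL$-shellable.
\end{Theorem}

It suffices to treat the intervals $[\theta,x]$. We begin with the case in which there is no room for a line in $A_x$. There we use the labeling of \cite{BW82}.

\begin{Lemma}\label{L:base}
Theorem \ref{T:main} holds if $\theta$ moves exactly two elements of $S$.
\end{Lemma}

\begin{proof}
Let $O$ be the set of these two elements. Fix a good word $\mathbf a=s_1\cdots s_q$ for $x$, and note that $s_1\in O$. By (H2), a saturated chain descending from $x$ is obtained by erasing one letter at a time, always leaving a good word.

The erased position is unique. Indeed, if erasing $i$ and erasing $j>i$ gave the same element, then $s_1\cdots s_j$ and $s_1\cdots\widehat{s_i}\cdots s_{j-1}$ would conjugate $\theta$ to the same element, although the first is good. We label each edge by the erased position, with later positions counted as smaller. A chain is increasing when it erases from right to left. The top of any rooted interval comes with a good word, so it is enough to examine $[u,x]$ with the word $\mathbf a$.

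By Lemma \ref{L:word} with $f=0$, we may erase the last removable position at every step. The resulting chain is lexicographically first. It is increasing, because a position that is removable from a subword is removable from the word.

Now take two increasing chains from $x$ to $u<x$, and let $c,c'\in W$ be the products of their final words. Then $c'c^{-1}\in W^\theta$. We claim that $c=c'$.

Let $W_0$ be generated by the reflections in the $\theta$-fixed roots. It is normal in $W^\theta$ and contains $S\setminus O$. So $W^\theta$ is $W_0$ if $W_O$ is infinite, and $W_0\cup W_0w_O$ otherwise. If $r_1\cdots r_p$ is good, no root $r_1\cdots r_{i-1}\alpha_{r_i}$ is $\theta$-fixed, since the $i$th conjugation would then do nothing. Thus $c^{-1}$ and $c'^{-1}$ keep all positive fixed roots positive. When $W_O$ is finite, so does $(w_Oc)^{-1}$, because by NOF $w_O$ permutes these roots. By (D3), either $c'=c$ or $c'=w_Oc$.

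Suppose that $c'=w_Oc$, and let $m=\ell(w_O)$. Write $c=bd$, with $b\in W_O$ and $d$ minimal in $W_Od$. Since $\ell(c)=\ell(c')$, the elements $b$ and $w_Ob$ are the two elements of length $m/2$ in $W_O$. After exchanging the chains if necessary, $s_1b>b$. Then the final word for $c$ does not contain position $1$, so this position was erased last. Hence $s_1c=(s_1b)d$ is the product of a good word, and so is its prefix $s_1b$. But $\ell((s_1b)^{-1}\theta s_1b)\le m<2\ell(s_1b)$. This proves the claim.

We finish as in \cite{BW82}. Let $j\le j'$ be the last positions erased by the two chains, and let $t=s_1\cdots s_j\cdots s_1$. The first chain shows that $tc>c$. If $j<j'$, the second shows that $tc<c$. So $j=j'$, and the preceding words of the two chains both have product $tc$. By induction on the length of the interval, the chains coincide.
\end{proof}

Assume NOF for the rest of this section. For $x\in\iota$ and $g\in A_x$, let $P_g(x)$ be the interval $[\theta_U,x]$ of $\iota(\theta_U)$, where $U=\ker g$. By Lemma \ref{L:sub} this is again a NOF system. If $z\in\iota$ is flat in $x$ for $g$, then $[z,x]$ is the same poset in $\iota$ and in $P_g(x)$.

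\begin{Lemma}\label{L:line}
Let $x\in\iota$ and $f\in A_x$. Suppose that in every NOF system, the lower interval of every twisted identity of length less than $\ell(x)$ has an RCO. For each value $t$ of $\tau_f$ on the coatoms of $[\theta,x]$, let $\Omega_t$ be an RCO of $P_{f-th_x}(x)$. Order the coatoms by increasing $\tau_f$, breaking ties at $t$ by $\Omega_t$. This ordering is an RCO of $[\theta,x]$.
\end{Lemma}

\begin{proof}
We use induction on $\ell(x)$. Fix a coatom $y$, and put $t=\tau_f(y)$ and $g=f-th_x$. All signs below refer to $g$. Then $y$ is flat in $x$ and $g\in A_y$. The negative coatoms of $x$ precede $y$, and the positive ones follow it. Let $z$ be covered by $y$. There are three cases.

{\em Case 1: $z$ is negative in $y$.} Then $z$ is negative in $x$, by Lemma \ref{L:faces}(b). By Proposition \ref{P:key} it lies below a negative coatom of $x$. So $z$ is old.

{\em Case 2: $z$ is flat in $y$.} Then $[z,x]$ is an interval of $P_g(x)$, and its coatoms are ordered by $\Omega_t$. So $z$ is old if and only if it is old for $\Omega_t$.

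{\em Case 3: $z$ is positive in $y$.} Then $z$ is not negative in $x$. We have $z<z^*\le y$ and $z^*\in\iota$, so $z^*=y$. Thus no coatom above $z$ is negative, and only $y$ is flat. So $z$ is not old.

By (R1) for $\Omega_t$, the poset $P_g(y)$ has an RCO $\Omega'$ that begins with the elements old for $\Omega_t$. Apply the lemma to $y$ and $g$, using $\Omega'$ at the value $0$. At the other values use arbitrary RCOs; these exist by hypothesis, since $\ell_U(y)\le\ell(y)<\ell(x)$. We get an RCO of $[\theta,y]$ that lists the negative coatoms, then the flat ones in the order $\Omega'$, then the positive ones. By the three cases, the old elements come first. This is (R1).

For (R2), let $u$ lie below $y$ and below an earlier coatom $y'$. If $u$ is negative in $x$, then it is negative in $y$. It then lies below a negative coatom of $y$, which is old by Case 1. Otherwise $y'$ is flat, so $u^*\le y,y'$. By Proposition \ref{P:key}, $u^*\in\iota$, and $[u^*,x]$ is an interval of $P_g(x)$. Now (R2) for $\Omega_t$, together with Case 2, gives an old element above $u^*\ge u$.
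\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We show that $[\theta,x]$ has an RCO by induction on $\ell(x)$, for all NOF systems at once. Let $x\ne\theta$.

Suppose that some $f\in A_x$ is not proportional to $h_x$ on $N(x)$. For every $t$, the subspace $U=\ker(f-th_x)$ then misses a root of $N(x)$, so $\ell_U(x)<\ell(x)$. The orderings $\Omega_t$ exist by induction, and Lemma \ref{L:line} applies.

Otherwise, take a good word $s_1\cdots s_q$ for $x$ with product $a$. We have $aA_x=A_\theta$, and the roots $a\beta_i$ span the same space as the $\alpha_{s_i}$. So the restriction of $A_\theta$ to this space has dimension one. This means that exactly one two-element $\theta$-orbit meets $\{s_1,\dots,s_q\}$. Apply Lemma \ref{L:base} in the parabolic subgroup generated by the $s_i$ and the $\theta(s_i)$.
\end{proof}

Together with \cite{AHH}, the theorem shows that the open intervals of $\iota$ are shellable balls or spheres. For instance, it applies to the flip of $E_6$ and to the half-turn of the affine diagram $\widetilde A_{2n-1}$.

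\section{Quasiparabolic sets vs.\ $\iota(\theta)$}\label{S:qp}

Let $X$ be a right $W$-set with a function $\hgt:X\to\mathbb Z$ that changes by at most one under each $s\in S$. Following \cite{RV}, $X$ is {\em quasiparabolic} if, for all $x\in X$, $s\in S$ and reflections $r$,
\begin{enumerate}
\item[(QP1)] $\hgt(xr)=\hgt(x)$ implies $xr=x$;
\item[(QP2)] $\hgt(xr)>\hgt(x)$ and $\hgt(xrs)<\hgt(xs)$ imply $xr=xs$.
\end{enumerate}
The Bruhat order on $X$ is generated by the relations $x<xr$ for $\hgt(x)<\hgt(xr)$. When $X$ is transitive and has a minimal element, this order is graded by $\hgt$ \cite[Section 5]{RV}.

For a subgroup $H\le W$, let $X=H\backslash W$, and let $\hgt$ be the least length of an element of a coset. For any word $w=s_1\cdots s_k$, put
\[
\partial w=\sum_{i=1}^k\,[Hs_1\cdots\widehat{s_i}\cdots s_k]\in\mathbb F_2[X].
\]
This is the sum of $[Htw]$ over the left inversions $t$ of $w$, so it depends only on $w\in W$.

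\begin{Lemma}\label{L:qp}
Suppose that $\partial$ vanishes on a generating set of $H$. Then $\partial$ is well defined on $X$, and $X$ is quasiparabolic. The elements $xr$ of height less than $\hgt(x)$ are exactly those occurring in $\partial x$.
\end{Lemma}

\begin{proof}
For $v\in H$ we have $\partial(vw)=(\partial v)w+\partial w$. So $\partial$ vanishes on $H$ and descends to $X$, where it satisfies
\[
\partial(xs)=(\partial x)s+[x].
\]
Let $\epsilon(x,y)\in\mathbb F_2$ be the coefficient of $y$ in $\partial x$ plus the coefficient of $x$ in $\partial y$. The formula gives $\epsilon(xs,ys)=\epsilon(x,y)$ and $\epsilon(x,xs)=1$. Hence $\epsilon(x,xr)=1$ for every reflection $r$.

A shortest word for $x$ shows that all terms of $\partial x$ are lower than $x$. So $x$ and $xr$ have different heights, and the lower one occurs in $\partial$ of the higher one. This gives (QP1) and the last assertion. In the situation of (QP2), $xr$ does not occur in $\partial x$, while $xrs$ occurs in $\partial(xs)$. The formula then forces $xrs=x$.
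\end{proof}

\begin{Theorem}\label{T:qp}
There is a transitive quasiparabolic set with a minimal element, for a right-angled Coxeter group of rank $10$, in which some lower interval of length $10$ is not dual $CL$-shellable.
\end{Theorem}

\begin{proof}
Let $W$ be the free product of $G=(\mathbb Z/2)^7$, with generators indexed by $Z=\mathbb Z/7$, and $G'=(\mathbb Z/2)^3$, with generators $p_1,p_2,p_3$. Identify the elements of $G$ with the subsets $Y\subseteq Z$.

Give the pair $\{i,j\}\subset Z$ the {\em color} $c\in\{1,2,3\}$ if $i-j=\pm c$. Each color class is a $7$-cycle. Put $q_c=p_ap_b$, where $\{a,b,c\}=\{1,2,3\}$. Let $L_Y\le G'$ be generated by those $q_c$ for which $Z\setminus Y$ contains a pair of color $c$. Thus $L_Y$ grows as $Y$ shrinks. Let $H$ be generated by all the words $Yq_cY$ with $q_c\in L_Y$.

For such a word, erasing $p_a$ and erasing $p_b$ give the same coset. Erasing $i$ from either copy of $Y$ gives the coset $H\{i\}$. So $\partial$ vanishes on the generators of $H$, and $X=H\backslash W$ is quasiparabolic.

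Write $[Y,\pi]=HY\pi$ for $\pi\in G'$. To distinguish these cosets, let $W$ act on the set of pairs $(Y,\pi L_Y)$. The group $G'$ multiplies the second entry. The group $G$ permutes the pairs $(Y,L_Y)$ through the first entry and fixes all other pairs. Then $H$ fixes $(\emptyset,L_\emptyset)$. Hence $[Y,\pi]$ determines $Y$ and $\pi L_Y$, and it is determined by them. Its height is $|Y|$ plus the least length in $\pi L_Y$, since this quantity changes by at most one under each generator. By Lemma \ref{L:qp}, every element below $[Y,\pi]$ equals $[Y',\pi']$ for some $Y'\subseteq Y$ and some subword $\pi'$ of $\pi$.

Let $x=[Z,p_1p_2p_3]$, which has height $10$. Its coatoms are
\[
\zeta_i=[Z\setminus\{i\},p_1p_2p_3]\quad(i\in Z),\qquad \eta_c=[Z,q_c]\quad(c=1,2,3).
\]
Let $\{i,j\}$ have color $c$, and put $Y=Z\setminus\{i,j\}$. Then $L_Y=\{1,p_ap_b\}$. Consider $u=[Y,p_ap_c]=[Y,p_bp_c]$. The coatoms above $u$ are exactly $\zeta_i,\zeta_j,\eta_a,\eta_b$. A common lower bound of $\zeta_i$ and $\zeta_j$ has height at most $7$. The only common lower bound of $\eta_a$ and $\eta_b$ of height $8$ is $[Z,p_c]$, and it is not above $u$. So (R2) implies that, in any RCO,
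\begin{equation}\label{E:crown}
\text{the first two of $\zeta_i,\zeta_j,\eta_a,\eta_b$ are neither $\{\zeta_i,\zeta_j\}$ nor $\{\eta_a,\eta_b\}$.}
\end{equation}

Suppose that an RCO exists, and that the three $\eta$'s occur in it in the order $\eta_a,\eta_b,\eta_c$. By (\ref{E:crown}), the indices of the $\zeta_i$ before $\eta_b$ contain no pair of color $a$. Likewise, the indices of those after $\eta_b$ contain no pair of color $c$. An independent set in a $7$-cycle has at most $3$ elements. So there are at most $6$ coatoms $\zeta_i$, which is absurd.
\end{proof}

Negating the height preserves (QP1) and (QP2) and reverses the order. So there is also a quasiparabolic set, bounded above, with an interval that is not $CL$-shellable and hence not $EL$-shellable.

\section{The order complex of $\I(\theta)$}\label{S:inv}

In this section $\theta$ need not be NOF.

\begin{Theorem}\label{T:weyl}
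If $W$ is a finite Weyl group, then for every $\theta$ the order complex of every open interval of $\I(\theta)$ is a shellable sphere.
\end{Theorem}

We have no analogue of Lemma \ref{L:base} in $\I$. Instead we shell maximal chains directly, which lets us work from either end of an interval. Recall that an ordering of the maximal chains is a shelling if and only if each chain $M$ has a subset $R(M)$, its {\em restriction}, such that
\begin{enumerate}
\item[(S1)] for each $v\in R(M)$, some earlier chain contains $M\setminus\{v\}$;
\item[(S2)] no earlier chain contains $R(M)$.
\end{enumerate}

\begin{Lemma}\label{L:blocks}
Let $W$ be arbitrary and let $u<x$ in $\I$. Suppose that all proper subintervals of $[u,x]$ are shellable, and that $f\in A_x$ is not proportional to $h_x$ on $C(u,x)$. Then $[u,x]$ has a shelling along which $\tau_f$ of the coatom weakly increases.
\end{Lemma}

\begin{proof}
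We use induction on the length of the interval. For $u<z<x$ and $g\in A_z$, the interval $[u,z]$ then has a shelling that lists the chains with negative, flat and positive coatom in this order. (If $g$ is proportional to $h_z$ on $C(u,z)$, any shelling will do.)

Let $M$ be a maximal chain with coatom $y$. Put $t=\tau_f(y)$ and $g=f-th_x$; signs will refer to $g$. Let $z$ be the lowest element of $M$ that is flat in $x$. By hypothesis $z>u$, and $g\in A_z$. The next element of $M$ is negative or positive in $z$. Accordingly, we put $M$ in the class $(z,-)$ or $(z,+)$.

Order the classes by increasing $t$. For equal $t$, list first the classes $(z,-)$ by decreasing rank of $z$, and then the classes $(z,+)$ by increasing rank of $z$. Write $M=M_1\cup M_2$, with $M_1\subseteq[z,x]$ and $M_2\subseteq[u,z]$. Order each class lexicographically, using a shelling of $[z,x]$ and the above shelling of $[u,z]$ for $g$. Let $R_1$ and $R_2$ be the restrictions of $M_1$ and $M_2$. Define
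\[
R(M)=R_1\cup R_2\cup\{z\}\ \text{ in the class }(z,-),\qquad R(M)=R_1\cup R_2\ \text{ in the class }(z,+).
\]

We check (S1). For $v\in R_1\cup R_2$, replace $M_1$ or $M_2$ by an earlier chain that differs from it only at $v$. The result is earlier than $M$. Either it stays in the same class, or it moves from $(z,+)$ to $(z,-)$ or to a class $(z',\pm)$ with $z'<z$.

Now let $v=z$ in the class $(z,-)$, and let $z^-<z<z^+$ be consecutive in $M$. By Lemma \ref{L:faces}(b), $z^-$ is negative in $z^+$. By Proposition \ref{P:key}, we can replace $z$ by a negative coatom of $[z^-,z^+]$. The new chain lies in $(z^+,-)$ if $z^+<x$, and it has smaller $t$ if $z^+=x$.

We check (S2). Let $M'\supseteq R(M)$. If $M'$ is in the class of $M$, it is not earlier, by (S2) for the two factors. So it suffices to show that the class of $M'$ is not earlier.

If $M$ is in $(z,-)$, then $z\in M'$. So $M'$ is in a class $(z',\pm)$ with the same $t$ and with $z'\le z$, and such a class is not earlier.

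If $M$ is in $(z,+)$, let $v$ be the largest element of $R_2\cup\{u\}$. By (S2) for $M_2$, every coatom of $[v,z]$ is positive. By Proposition \ref{P:key}, $g>0$ on $C(v,z)$. Hence $v$ is not negative in $x$, and $v^*=z$. Since $v\in M'$, either $M'$ has larger $t$, or it lies in a class $(z',+)$ with $z'\ge z$. Again the class is not earlier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weyl}]
The open intervals are spheres by \cite{H07}. Let $[u,x]$ be a non-shellable interval of least length, over all finite Weyl groups and all $\theta$. Its length is at least $5$, because triangulated spheres of dimension at most $2$ are shellable.

Let $U$ be the span of $C(u,x)$. By Lemma \ref{L:faces}(c), $U$ contains all labels of $[u,x]_W$. Inversion permutes the coatoms of $[u,x]_W$, so $xU=U$. By Lemma \ref{L:sub}(a) we may replace $W$ by the Weyl group $W_U$. Thus we may assume that $C(u,x)$ spans $V$. Let $n=\dim V$.

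By Lemma \ref{L:blocks}, $\dim A_x=1$. So $x$ acts on $V$ as the orthogonal reflection in some vector $e$. The map $z\mapsto-z$ is an order-reversing, label-preserving bijection from $\theta W$ to $\theta'W$, where $\theta'=-w_0\theta$. It takes $\I(\theta)$ to $\I(\theta')$. Applying the same argument to $[-x,-u]$, we see that $-u$ is an orthogonal reflection as well.

Induction along a word for $z$ gives
\begin{equation}\label{E:rank}
2\rho(z)=\ell(z)+\dim A_z-\dim A_\theta,\qquad \dim A_z\geq\dim A_\theta,
\end{equation}
with $\dim A_z=\dim A_\theta$ only for $z\in\iota$. If $n\le2$, then $\rho\le4$ throughout $\I$. So $n\ge3$.

Next, $W$ is irreducible. No root of $C(u,x)$ is orthogonal to $e$, so $e$ has a nonzero component in every irreducible factor. Suppose that there are several factors. For $\beta\in C(u,x)$, the root $x\beta$ differs from $\beta$ by a nonzero multiple of $e$, yet it lies in a single factor. So there are two factors, and each such $\beta$ is proportional to a component of $e$. This gives $n=2$, a contradiction.

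Let $L$ be the largest length of a reflection of $W$. A twisted involution that acts as an orthogonal reflection also has length at most $L$. Indeed, if its twist is nontrivial, then by (\ref{E:rank}) the twist moves just two nodes and is conjugate to it. It is then a sign change in type $D_n$ (with $D_3=A_3$), and its length is at most $2n-2\le L$. So $\ell(x)\le L$ and $\ell(u)=|\Phi^+|-\ell(-u)\ge|\Phi^+|-L$. Now (\ref{E:rank}) gives
\[
2\bigl(\rho(x)-\rho(u)\bigr)\le 2L-|\Phi^+|-n+2.
\]
The right side is given in the last row of the following table.
\[
\begin{array}{c|ccccccc}
 &A_n&B_n&D_n&E_6&E_7&E_8&F_4\\ \hline
L&2n-1&4n-5&4n-7&21&33&57&15\\
|\Phi^+|&n(n+1)/2&n^2&n(n-1)&36&63&120&24\\
\text{bound}&n(5-n)/2&7n-8-n^2&8n-12-n^2&2&-2&-12&4
\end{array}
\]
Every entry of that row is at most $4$. So $[u,x]$ has length at most $2$, a contradiction.
\end{proof}

\section{Final Remarks}\label{S:final}

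The NOF hypothesis cannot simply be dropped from Theorem \ref{T:main}. For a flip of $\widetilde A_2$, the poset $\iota$ is not even graded \cite[Example 4.7]{H08}.

The line chosen at $y$ in Lemma \ref{L:line} depends on the element from which $y$ was reached. This is why we obtain a $CL$-labeling rather than an $EL$-labeling. For $F_{2n}$ itself, the labeling of \cite{CCT} remains the sharper one. We do not know whether the intervals of $\iota$ are $EL$-shellable in general.

Theorem \ref{T:qp} concerns lexicographic shellability. It does not decide whether the order complex of an interval in a quasiparabolic set is always shellable.

Finally, Incitti's conjecture remains open. Theorem \ref{T:weyl} gives shellability but no labeling, and it leaves out $H_3$, $H_4$ and the infinite groups. In $H_3$ and $H_4$, the only intervals not reduced by our argument are those in which both $x$ and $-u$ act as reflections.

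\end{document}
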